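# Friction from short trajectories: the exact price of a finite time window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Systematic coarse graining obtains the friction matrix from a Green–Kubo integral cut off at a time $\tau$. If the eliminated processes relax at rate $\gamma$, the cutoff leaves an error $e^{-\gamma\tau}$. We determine, up to powers of $\ln n$, the smallest worst-case error that any analysis of $n$ trajectories of length $\tau$ can achieve. The result covers Brownian dynamics and dynamics with damped oscillatory modes, and it needs no separation of time scales. For Brownian dynamics, $\gamma\tau$ is replaced by $\int_0^{\gamma\tau}\sqrt{\ln n/(\pi u)-1}\,du$ until the statistical limit $n^{-1/2}$ is reached. An explicit oscillating weight attains this error. A chain in a corrugated tube serves as an example.

## Goals

In Öttinger's program for coarse graining [1], Monte Carlo sampling supplies the static building blocks of the GENERIC equation, and short dynamic runs supply the friction matrix. The runs must outlast the fast processes and end before the slow ones begin. That prescription comes without an error bound, and it leaves open whether shorter runs would do.

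We replace it by matching upper and lower bounds. For the broad class of dynamics defined below, neither restriction on the run length is necessary. The runs may even be shorter than the fast relaxation time, and we find how many of them are then required.

## Beyond Time Scale Separation

Let $\Pi$ be $d$ centered relevant variables of a stationary process $z_t$. We assume that their correlation matrix $C(t)$ is symmetric, as it is for variables of equal time-reversal parity, and set $k_{\rm B}=1$. Define

$$X_t=\Pi(z_t)-\Pi(z_0),\qquad \Sigma(t)=\tfrac12\langle X_tX_t^T\rangle,\qquad H=C(0)^{-1}.$$

The matrix $H$ is static information and is taken as known. Mori's equation [2], integrated once, reads

$$\Sigma(t)=\int_0^t\Gamma(t-u)\,[1-H\Sigma(u)]\,du. \tag{1}$$

Here $\Gamma(t)$ is the running Green–Kubo integral of the projected dynamics. Its limit $M=\Gamma(\infty)$ is the friction matrix.

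We also allow $H=0$, for which $\Sigma'=\Gamma$. This case describes freely diffusing variables. It also describes the formula of [1], where the slow variables are arrested at a state $x$ and $X_t$ is the integral of their fluctuating rate. The prescription of [1] is then $M\approx\Gamma(\tau)$.

Fix a rate $\gamma>0$, a scale $\omega>0$ and a number $s\in(0,1]$. We use two hypotheses, with $\|\cdot\|$ the operator norm.

**(A)** $M$ is symmetric and $0\preceq M\preceq\omega$. The function $\Gamma$ is continuous on the sector $T_s=\{|\arg t|\le s\pi/2\}$ and analytic in its interior, with $\|\Gamma(t)-M\|\le\omega e^{-\gamma\operatorname{Re}t}$.

**(B)** $\langle(v\cdot X_t)^4\rangle\le12\omega^2t^2$ for every unit vector $v$.

Hypothesis (A) admits any superposition of modes $e^{-\lambda t}$, of total absolute weight at most $\omega$, with

$$|\operatorname{Im}\lambda|\le\cot(s\pi/2)\,(\operatorname{Re}\lambda-\gamma).$$

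Smaller $s$ thus allows more strongly oscillating modes.

Brownian dynamics with detailed balance corresponds to $s=1$. To see this, let $-A$ be its self-adjoint generator, with $\Pi$ in its domain, and let $Q$ project onto the orthogonal complement of the components of $\Pi$. Suppose that the quadratic variation of each $v\cdot\Pi$ grows at a rate of at most $2\omega$. Suppose also that the spectral measure $\nu$ of the fluctuating force $QA\Pi$ under $QAQ$ is supported in $[\gamma,\infty)$. Then

$$\Gamma(t)=M+\int e^{-\lambda t}\,\frac{\nu(d\lambda)}{\lambda},\qquad M=\langle\Pi\,A\Pi^T\rangle-\int\frac{\nu(d\lambda)}{\lambda}.$$

The matrix $M$ is a Schur complement of $A\succeq0$, and $\langle\Pi\,A\Pi^T\rangle\preceq\omega$. This gives (A). Moreover, $v\cdot X_t$ is half the difference of a forward and a backward martingale [3]. Itô's formula bounds the fourth moment of each by $12\omega^2t^2$, which gives (B).

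The data are $n$ independent records $X^{(j)}_t$, $0\le t\le\tau$. Write $\|Y\|_{\rm rms}=\langle\|Y\|^2\rangle^{1/2}$. Bounding the operator norm by the Frobenius norm and using (B), we obtain

$$\hat\Sigma(t)=\frac1{2n}\sum_jX^{(j)}_tX^{(j)T}_t,\qquad \|\hat\Sigma(t)-\Sigma(t)\|_{\rm rms}\le\frac{\sqrt3\,d\,\omega t}{\sqrt n}. \tag{2}$$

## Beyond Truncation

The standard analysis of the Green–Kubo estimator gives a bias of order $e^{-\gamma\tau}$ and a variance of order $\tau/n$ [4,5]. For $H\ne0$, the measured slope $\Sigma'$ also drifts away from $M$, which is known as the plateau problem. Español, de la Torre and Duque-Zumajo [6] remove this drift when the Markovian approximation holds. Lang and Lu [7] bound the error of a reconstructed memory kernel by that of the correlation function.

Correcting the drift does not remove the truncation bias. For $H=0$ and $\Gamma(t)=M+\omega e^{-\gamma t}$, every average of $\Gamma$ over $[0,\tau]$ with nonnegative weights misses $M$ by at least $\omega e^{-\gamma\tau}$.

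Doing better requires extrapolation. Signed weights [8,9] and convex optimization [10] are established numerical tools for this purpose. The closest sharp result known to us is due to Brown and Grabovsky [11]. They show that a completely monotone function, known on $[0,\tau]$ to relative precision $\delta$, is determined at a fixed $t>\tau$ with worst-case error $\delta^{(2/\pi)\arcsin(\tau/t)+o(1)}$. This exponent vanishes as $t\to\infty$, which is the limit that defines friction. Their problem involves no gap, oscillating modes or trajectory statistics.

The exponent for our problem is defined as follows. Put

$$a=\gamma\tau,\qquad k=\frac{\ln n}{\pi},\qquad b_s=\int_0^{\pi/2}\cos^su\,du,$$

$$I(\varphi)=\frac1{b_s}\int_0^\varphi\cos^su\,du,\qquad G(\varphi)=\frac{I(\varphi)}{\cos^s\varphi},$$

and

$$\Phi=\Phi_s(a,k)=\min_{0\le\varphi<\pi/2}\Big[k\Big(\frac\pi2-\varphi\Big)+a\,G(\varphi)\Big]. \tag{3}$$

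Since $G'=1/b_s+sG\tan\varphi$ increases from $1/b_s$ to infinity, the minimizer $\varphi_0$ is unique. For $a\ge kb_s$ it is $0$, and $e^{-\Phi}=n^{-1/2}$. For $a<kb_s$ it is positive, and $e^{-\Phi}>n^{-1/2}$. The inequality $G\ge\varphi/b_s$ gives

$$\Phi\ge\min\Big\{\frac{\ln n}{2},\ \frac{\pi}{2b_s}\gamma\tau\Big\},\qquad 1<\frac{\pi}{2b_s}\le\frac\pi2 .$$

For $s=1$ we have $G=\tan\varphi$. With $r=a/k\le1$, the minimum is

$$\Phi_1=k\Big[\arcsin\sqrt r+\sqrt{r(1-r)}\Big]=\int_0^a\sqrt{\frac ku-1}\,du. \tag{4}$$

Some structure of the kind expressed by (A) is indispensable.

> **Caveat:** If $\|\Gamma(t)-M\|\le\omega e^{-\gamma t}$ is known only for real $t$, no estimator has a worst-case error below $\omega e^{-\gamma\tau}/4$, however large $n$ is.

*Proof.* Take $d=1$, $H=0$ and $\gamma=\omega=1$. Let $\beta$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Put $\Gamma_\pm(t)=\frac12\pm\frac14e^{-a}\beta(t-a)$.

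The spectral densities $1+2\int_0^\infty\Gamma_\pm'(t)\cos\xi t\,dt$ are at least $1/2$. They therefore define Gaussian processes with stationary increments, which satisfy (B) and the real-time bound. On $[0,a]$ both are standard Brownian motion, but their friction coefficients differ by $e^{-a}/2$. ∎

## The Lessons (with Proofs)

Throughout, we assume

$$n\ge e^{2\pi},\qquad 1/\ln n\le\gamma\tau\le\ln n .$$

The proofs use units with $\gamma=\omega=1$, so that $\tau=a$, $k\ge2$ and $e^{-\pi k/2}=n^{-1/2}$. The symbol $\lesssim$ hides an absolute constant, which in Lesson 2 may depend on $s$.

For a candidate $\tilde\Gamma$ satisfying (A), let $\Sigma_{\tilde\Gamma}$ be the solution of (1). Write $\|f\|_1=\int_0^\tau\|f(t)\|\,dt$.

> **Lesson 1:** Choose a candidate $\hat\Gamma$ that minimizes $\|\Sigma_{\hat\Gamma}-\hat\Sigma\|_1$ to within $\omega\tau^2/\sqrt n$. Under (A) and (B), the matrix $\hat M=\hat\Gamma(\infty)$ satisfies
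> $$\|\hat M-M\|_{\rm rms}\lesssim d\,\omega\,(1+2\omega\tau\|H\|)^2\,(\ln n)^5\,e^{-\Phi}.$$

The estimate is symmetric and positive semidefinite by construction. The number $\omega\|H\|$ bounds the relaxation rates of the coarse model. Even when it is as large as $\gamma$, the prefactor grows only by a power of $\ln n$, so no plateau is needed.

The fit may be restricted to any subclass containing the true $\Gamma$, such as positive mixtures of exponentials. Selecting it from a countable subset with $L^1$-dense values of $\Sigma_{\tilde\Gamma}$ makes it measurable.

*Proof. Step 1: an extrapolation bound.* Let $g$ be continuous on $T_s$ and analytic inside. Suppose that $|g(t)|\le e^{-\operatorname{Re}t}$ on $T_s$ and $|g|\le n^{-1/2}$ on $[0,a]$. We claim that

$$\int_0^\infty|g(t)|\,dt\le(1+\Phi)e^{-\Phi}. \tag{5}$$

This is a weighted form of the classical two-constants argument.

Continue $I$ and $t(\varphi)=a\cos^{-s}\varphi$ to the strip $0\le\operatorname{Re}\varphi\le\pi/2$. Since $\operatorname{Re}\cos\varphi\ge0$ there, $t(\varphi)\in T_s$. On the left edge, $t\in(0,a]$ and $I$ is imaginary. On the right edge, $\varphi=\pi/2+iy$ with $y>0$, we have $\cos\varphi=-i\sinh y$ and hence

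$$\arg t=s\pi/2,\qquad \arg(I-1)=\vartheta:=(1-s)\pi/2. \tag{6}$$

For $y<0$ the signs are reversed. Thus $t(I-1)$ is imaginary on the right edge. It is also bounded in the strip: it vanishes as $\varphi\to\pi/2$, and $t=O(e^{-s|y|})$, $I=O(e^{s|y|})$ as $y=\operatorname{Im}\varphi\to\pm\infty$.

It follows that

$$\ln|g(t(\varphi))|+\operatorname{Re}\big[t(\varphi)I(\varphi)+k(\pi/2-\varphi)\big]$$

is subharmonic, bounded above, and nonpositive on both edges apart from the point $\pi/2$. By the Phragmén–Lindelöf principle, it is nonpositive throughout.

Real $\varphi$ parametrize $t\in[a,\infty)$, and $tI=aG$. Hence $|g(t)|\le\min\{e^{-\Phi},e^{-t}\}$ for all $t\ge0$. Integration proves (5).

*Step 2: removing the slow relaxation.* Let $D(t)=\int_0^t(\hat\Gamma-\Gamma)$. Write $*$ for convolution and $\delta$ for its unit. Equation (1) says

$$(\delta+\Gamma H)*\Sigma=\Sigma*(\delta+H\Gamma)=\int_0^t\Gamma .$$

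Applying this to both $\Gamma$ and $\hat\Gamma$ gives the exact identity

$$D=(\delta+\hat\Gamma H)*(\Sigma_{\hat\Gamma}-\Sigma)*(\delta+H\Gamma).$$

Both kernels have norm at most $2$. The choice of $\hat\Gamma$ therefore yields

$$\|D\|_1\le P\,\big(2\|\hat\Sigma-\Sigma\|_1+a^2/\sqrt n\big),\qquad P=(1+2a\|H\|)^2 .$$

Put $h=a/k$ and $N=1+\sqrt n\,\|D\|_1/h^2$. By (2), $\|N\|_{\rm rms}\le1+3Pdk^2$.

*Step 3: passing to infinite time.* Let $\chi$ be a fixed smooth bump, rescaled to have support in $(0,h)$ and integral one. Define

$$g(t)=-\int\chi'(u)\,(\hat\Gamma-\Gamma)(t+u)\,du .$$

Since $\int\chi'=0$, hypothesis (A) gives $\|g(t)\|\lesssim h^{-1}e^{-\operatorname{Re}t}$ on $T_s$. For $0\le t\le a-h$, integration by parts gives

$$\|g(t)\|=\Big\|\int\chi''(u)D(t+u)\,du\Big\|\lesssim\frac{N}{h\sqrt n}.$$

By (3), $\Phi_s(a-h,k)\ge(1-1/k)\Phi\ge\Phi-\pi/2$. Apply (5), with $a-h$ in place of $a$, to $v^Tgw$ for real unit vectors $v,w$. Since $g$ is the derivative of $\int\chi(u)(\hat\Gamma-\Gamma)(t+u)\,du$, we find

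$$\|\hat M-M\|=\Big\|\int_0^\infty g-\int\chi'D\Big\|\lesssim\frac Nh(1+\Phi)e^{-\Phi}+\frac N{\sqrt n}\lesssim Nk^3e^{-\Phi}.$$

The bound on $N$ completes the proof. ∎

> **Lesson 2:** For every estimator based on the $n$ records, there is a Gaussian model with $d=1$ and $H=0$, satisfying (A) and (B), for which
> $$\|\hat M-M\|_{\rm rms}\gtrsim\omega\,(\ln n)^{-3}\,e^{-\Phi}.$$
> For $s=1$, the model is a Brownian dynamics with detailed balance.

The bound applies equally to multi-exponential fits, memory kernel reconstructions and learned estimators. We use Le Cam's two-point method [12]. The main task is to construct two models that are nearly indistinguishable on $[0,\tau]$.

*Proof. Step 1: a hidden spectrum.* We construct a conjugation-symmetric complex measure $\sigma$ on the rays $\lambda\in1+e^{\pm i\vartheta}[0,\infty)$. It will have total variation at most $1$ and satisfy

$$\int d\sigma\ge\tfrac12e^{-\Phi},\qquad a\sup_{0\le t\le a}|K(t)|\lesssim\frac{k^3}{\sqrt n},\qquad K(t):=\int\lambda e^{-\lambda t}\,d\sigma . \tag{7}$$

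Let $c_1$ be a large constant. If $e^{-\Phi}\le c_1k/\sqrt n$, an atom of mass $e^{-\Phi}$ at $\lambda=1$ suffices.

Otherwise $a<kb_s$. Also $k\varphi_0\ge\pi k/2-\Phi\ge2$, so $\varphi_0\ge2/k$. Put $\mu=(k-a/b_s)/s>0$ and define

$$\lambda(\varphi)=I(\varphi)-\frac{\mu\cot\varphi}{t(\varphi)},\qquad F(\varphi)=k\Big(\frac\pi2-\varphi\Big)+\mu\cot\varphi,\qquad \rho(\varphi)=\frac{2\cos\varphi_0}{\sin^2\varphi-\sin^2\varphi_0}.$$

The equation $aG'(\varphi_0)=k$ is equivalent to $aG(\varphi_0)=\mu\cot\varphi_0$. Consequently,

$$\lambda(\varphi_0)=0,\qquad F(\varphi_0)=\Phi .$$

On the edge $\varphi=\pi/2+iy$ we have $\cot\varphi=-i\tanh y$. Thus $|e^{-F}|=1$ there, and (6) shows that $\lambda(\varphi)$ lies on the required rays. Let $\sigma$ be the image of $e^{-F}\rho\,dy/2\pi$ under $\lambda$. Its total variation is at most

$$\frac{\cos\varphi_0}{\pi}\int\frac{dy}{\sinh^2y+\cos^2\varphi_0}\le1 .$$

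To shift the contour, we need

$$\operatorname{Re}\,[\mu\cot\varphi+t\lambda(\varphi)]\ge0\quad\text{in the strip, for all }t\in[0,a]. \tag{8}$$

By linearity it suffices to check the endpoints. For $t=0$, the claim follows from $\operatorname{Re}\cot\varphi\ge0$. For $t=a$, the bracket equals $aI+\mu(1-\cos^s\varphi)\cot\varphi$. This is regular at $0$, imaginary on the left edge, and has real part at least $a$ on the right edge. It grows as $O(e^{|y|})$, below the critical growth $e^{2|y|}$ for this strip. Phragmén–Lindelöf therefore gives (8).

Now move the contour to $\operatorname{Re}\varphi=1/k$. On this line, (8) gives $|e^{-F-t\lambda}|\le e/\sqrt n$. Since $\sin^2\varphi-\sin^2\varphi_0=\sin(\varphi-\varphi_0)\sin(\varphi+\varphi_0)$ and $|\cot\varphi|\lesssim k$, we also have

$$|\rho|\le\frac2{\sinh^2y+\sin^2(1/k)},\qquad \int|\rho|\,e^{|y|}dy\lesssim k,\qquad a|\lambda|\lesssim k^2e^{|y|}.$$

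In the integral for $K$, the zero of $\lambda$ cancels the pole of $\rho$ at $\varphi_0$. This proves the second bound in (7). In the integral for the total mass the pole contributes, so that

$$\int d\sigma=\frac{e^{-\Phi}}{\sin\varphi_0}+O\Big(\frac k{\sqrt n}\Big).$$

For sufficiently large $c_1$, this is at least $e^{-\Phi}/2$.

*Step 2: two models.* For $0<\eta\le(\cos\vartheta)/8$, put

$$\sigma_\pm=\eta(|\sigma|\pm\sigma),\qquad M_\pm=\tfrac12-\int d\sigma_\pm,\qquad \Gamma_\pm(t)=M_\pm+\int e^{-\lambda t}\,d\sigma_\pm .$$

Both functions satisfy (A), because $\operatorname{Re}(\lambda t)\ge\operatorname{Re}t$ on $T_s$. They obey $\Gamma_\pm(0)=\frac12$ and $|\Gamma_\pm|\le1$. Their spectral densities satisfy

$$1-2\operatorname{Re}\int\frac{\lambda\,d\sigma_\pm}{\lambda+i\xi}\ge1-\frac{4\eta}{\cos\vartheta}\ge\frac12 .$$

They thus define Gaussian processes $X^\pm$ with stationary increments, and (B) holds.

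For $s=1$, the measures $\sigma_\pm$ are positive. Then $X^\pm$ is the displacement of a free Brownian coordinate plus independent overdamped harmonic modes. Discretizing $\sigma$ leaves finitely many modes and changes only the constants.

*Step 3: indistinguishability.* The covariance operators of $dX^\pm$ on $L^2(0,a)$ are bounded below by $1/2$. They differ by the kernel $-2\eta K(|t-u|)$.

For any finite partition of $[0,a]$, let $V_\pm$ be the covariance matrices of the increments, each divided by the square root of its duration. Let $\zeta_i$ be the eigenvalues of $V_-^{-1/2}(V_+-V_-)V_-^{-1/2}$. By (7), choosing $\eta$ as a small multiple of $k^{-3}$ ensures

$$\sum_i\zeta_i^2\le16\eta^2a^2\sup|K|^2\le\frac1{4n}.$$

The relative entropy of the increments is then $\frac12\sum_i[\zeta_i-\ln(1+\zeta_i)]\le1/(8n)$. Refining the partition gives the same bound for an entire record.

By Pinsker's inequality, the laws of the $n$ records are within total variation $1/4$. Under one of the two models, any estimator therefore errs by at least $|M_+-M_-|/2$ with probability at least $3/8$. Finally, $|M_+-M_-|\ge\eta e^{-\Phi}$ by (7). ∎

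> **Lesson 3:** For $s=1$, $H=0$ and $2/k\le\gamma\tau\le k$, no fit is necessary. Define
> $$\theta(t)=k\operatorname{arccosh}\frac\tau t-\gamma\sqrt{\tau^2-t^2},\qquad m(t)=\frac{t\sin\theta(t)}{Z},$$
> where $Z$ makes $\int_0^\tau m=1$. The weighted slope $\hat M=-\int_0^\tau m'(t)\,\hat\Sigma(t)\,dt$ satisfies
> $$\|\hat M-M\|_{\rm rms}\lesssim d\,\omega\,(\ln n)^4\,e^{-\Phi}.$$

Since $m(\tau)=0$ and $\Sigma(0)=0$, the mean of this estimator is $\int_0^\tau m\,\Gamma\,dt$. It is an oscillating average of the ordinary running Green–Kubo integral.

*Proof. Step 1: the bias.* Substituting $t=a\operatorname{sech}\psi$ gives $\theta=k\psi-a\tanh\psi$ and

$$\int_0^at\sin\theta\,f(t)\,dt=\frac{a^2}{2i}\int_{-\infty}^\infty e^{i\theta}\tanh\psi\,\operatorname{sech}^2\psi\,f(a\operatorname{sech}\psi)\,d\psi. \tag{9}$$

Take $f=\Gamma-M$ and write $\psi=i\varphi$. In the strip,

$$\operatorname{Re}(\tan\varphi-\sec\varphi)=-\operatorname{Re}\tan(\pi/4-\varphi/2)\le0 .$$

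Hence (A) gives $\|e^{i\theta}f\|\le e^{-k\operatorname{Im}\psi}$. Shift the contour to $\operatorname{Im}\psi=\pi/2-1/k$, where $\int|\tanh\psi\operatorname{sech}^2\psi|\,|d\psi|\le2/\sin^2(1/k)$. The bias is therefore $\lesssim a^2k^2/(|Z|\sqrt n)$.

*Step 2: the noise.* Since $0\le d\theta/d\psi\le k$, we have $|Z|\int_0^a|m'|\le a+\pi ka/2$. By (2), the statistical error is $\lesssim dka^2/(|Z|\sqrt n)$.

*Step 3: the normalization.* It remains to show that $Z\gtrsim e^{\Phi}/\sqrt n$. At fixed $k$, let

$$R(a)=\int_{-\infty}^\infty e^{i\theta}\operatorname{sech}^2\psi\,d\psi,\qquad R(0)=\frac{\pi k}{\sinh(\pi k/2)}\ge\frac{2\pi k}{\sqrt n}.$$

The integral of $\partial_\psi(e^{i\theta}\operatorname{sech}^2\psi)$ vanishes, which gives $aR''+2R'+(a-k)R=0$. Thus $w=aR/R(0)$ solves the Coulomb wave equation

$$w''=q^2w,\qquad q(a)=\sqrt{k/a-1},\qquad w(0)=0,\quad w'(0)=1 .$$

Taking $f=1$ in (9), we obtain

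$$Z=\frac{a^2R'}2=\frac{R(0)}2\,(aw'-w)=\frac{R(0)}2\int_0^a(k-u)\,w(u)\,du. \tag{10}$$

On $(0,k)$ we have $w(u)\ge u$. The ratio $p=w'/w$ obeys $p'=q^2-p^2$ and exceeds $q$ near zero. It cannot reach $q$ from above, because at such a point $(p-q)'=-q'>0$. Since $\int_0^{1/k}q\le2$, equation (4) gives

$$w(u)\ge k^{-1}e^{\Phi_1(u,k)-2}\qquad(1/k\le u\le k).$$

Restrict (10) to $[a-\ell,a]$ with $\ell=\frac12\sqrt{a/k}$. On this interval, $u\ge a/2\ge1/k$ and $\Phi_1(u,k)\ge\Phi-1$. Also

$$\int_{a-\ell}^a(k-u)\,du=\ell(k-a)+\frac{\ell^2}2\ge\frac1{16},$$

as one sees by treating $a\le k/2$ and $a>k/2$ separately. Hence $Z\ge\pi e^{\Phi-3}/(16\sqrt n)$. ∎

> **Lesson 4:** Let the target error be $\varepsilon\omega$ with $\varepsilon\to0$, keeping $d$ and $\omega\|H\|/\gamma$ bounded. With $n=\varepsilon^{-2+o(1)}$ runs, the shortest sufficient length is
> $$\tau=\Big(\frac{2b_s}{\pi}+o(1)\Big)\frac{\ln(1/\varepsilon)}{\gamma}.$$
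> For any fixed $\tau>0$, the smallest sufficient number of runs satisfies
> $$\ln n=(1+o(1))\,\frac{\pi s}{(\gamma\tau)^{1/s}}\Big(\frac{\ln(1/\varepsilon)}{1+s}\Big)^{1+1/s}.$$

*Proof.* By Lessons 1 and 2, the threshold is $\Phi=\ln(1/\varepsilon)+O(\ln\ln n)$. The ratio $\Phi/k$ depends only on $a/k$ and first reaches $\pi/2$ at $a/k=b_s$. This gives the first statement.

For fixed $a$ and $k\to\infty$, the minimizer in (3) tends to $\pi/2$, where $G(\pi/2-\alpha)\sim\alpha^{-s}$. Therefore

$$\Phi\sim\min_{\alpha>0}\,(k\alpha+a\alpha^{-s})=(1+s)\,a^{1/(1+s)}(k/s)^{s/(1+s)}.$$

Solving for $k$ gives the second statement. ∎

The truncated formula requires $\gamma\tau\sim\ln(1/\varepsilon)$ in the worst case, and at fixed $\tau$ its bias persists for all $n$.

## Example: A Chain in a Corrugated Tube

In [1], the disengagement time of entangled polyethylene is inferred from the slope of a mean square displacement along the tube. We consider a Brownian model of this measurement.

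Let $N_b$ beads of diffusivity $D_0$ move along a tube. They are joined by confining springs, which may be anharmonic, and feel a smooth periodic potential. The configuration modulo a common shift by one period is a reversible process. Assume that its spectral gap is at least $\gamma$.

The displacement of the center of mass obeys

$$dX_t=J\,dt+\sqrt{2\omega}\,dW_t,\qquad \omega=D_0/N_b,$$

where $J$ is the drift caused by the corrugation. Under time reversal, $X_t$ is odd and $\int_0^tJ$ is even, so they are uncorrelated [13]. Taking the variance of $X_t-\int_0^tJ$ then gives

$$\Gamma(t)=\omega-\int_0^t\langle J(u)J(0)\rangle\,du .$$

The spectral theorem and the martingale argument above establish (A) and (B) with $s=1$ and $H=0$.

Here $M$ is the curvilinear diffusion coefficient. It determines the Doi–Edwards disengagement time $L^2/(\pi^2M)$ for a tube of length $L$ [14]. Lesson 3 determines $M/\omega$ with error $\lesssim(\ln n)^4e^{-\Phi_1}$. The chain length and the potentials enter this bound only through $\gamma$.

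With $n=\varepsilon^{-p}$ runs, equation (4) gives the asymptotic length

$$\gamma\tau\sim\frac p\pi\,\sin^2\!\Big(\frac x2\Big)\ln\frac1\varepsilon,\qquad\text{where } x+\sin x=\frac{2\pi}p .$$

The resulting values of $\gamma\tau/\ln(1/\varepsilon)$ are:

| Number of runs | $\varepsilon^{-2+o(1)}$ | $\varepsilon^{-3}$ | $\varepsilon^{-4}$ | $\varepsilon^{-8}$ |
|---|---|---|---|---|
| Truncated slope | 1 | 1 | 1 | 1 |
| Lesson 3 | 0.64 | 0.29 | 0.21 | 0.10 |

In conclusion, the exponent (3) gives the exact rate at which independent initial conditions can be exchanged for trajectory length. The gain is in the length of each run, and total computing time may increase. The logarithmic factors are not optimized, so we claim no numerical advantage at moderate $n$. The lower bound concerns methods that use the recorded displacements, without further knowledge of the force field. For atomistic molecular dynamics, (A) remains a hypothesis to be checked, and the Caveat shows that exponential decay alone cannot replace it.
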